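\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\chis}[1]{\chi_{s}'(#1)}
\newcommand{\chils}[1]{\chi_{s,l}'(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\blacklozenge$\medskip}

\begin{document}

\title{\bf List strong edge-coloring and the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for edge-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em strong edge-coloring} partitions the edges of a graph into induced matchings.
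Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\frac54\Delta^2$ colors suffice for graphs of maximum degree $\Delta$.
The best known general bound for large $\Delta$ is $1.3332\Delta^2$.

We prove the conjecture, in its exact form and for list colorings, for all edge-transitive graphs of sufficiently large degree.
This class contains the conjectured extremal graphs of even degree.
In fact, there is a constant $\eta>0$ such that every connected edge-transitive graph of large degree either has no induced matching of size two, or has list strong chromatic index at most $(\frac54-\eta)\Delta^2$.

The proof rests on two results that do not assume any symmetry.
The first gives a lower bound on the density that a simple random process on induced matchings reaches in bounded time.
The second turns the marginal probabilities of this process into a list coloring.
For general graphs the conjecture remains open.
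\end{abstract}

\section{Introduction}

Two distinct edges of a graph $G$ {\em conflict} if they share a vertex or are joined by an edge.
A {\em strong edge-coloring} gives distinct colors to conflicting edges, and the {\em strong chromatic index} $\chis{G}$ is the least number of colors in such a coloring.
The {\em list strong chromatic index} $\chils{G}$ is the least $k$ for which such a coloring can be chosen from arbitrary lists of $k$ colors assigned to the edges.
The central problem on these invariants is the following.

\begin{conjecture}[Erd\H{o}s, Ne\v{s}et\v{r}il~\cite{Erd88}]
\label{conj:EN}
For every graph $G$ of maximum degree $\Delta$, it holds that
$$
\chis{G}\le F(\Delta):=\begin{cases}
\frac54\Delta^2, & \text{if $\Delta$ is even,}\\[2pt]
\frac14(5\Delta^2-2\Delta+1), & \text{if $\Delta$ is odd.}
\end{cases}
$$
\end{conjecture}

For even $\Delta$, the bound is attained by the {\em balanced blow-up} of $C_5$, in which each vertex is replaced by an independent set of size $\Delta/2$.

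The conjecture holds for $\Delta\le 3$~\cite{And92,HQT93}.
Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a~\cite{LMSS} extended this case to list colorings, and they also showed that $\chils{G}$ can exceed $\chis{G}$.
For large $\Delta$, Molloy and Reed~\cite{MR97} proved the bound $1.998\Delta^2$.
After several improvements, including~\cite{BPP22,HJK}, the best coefficient we know of is $1.3332$, due to Wang~\cite{Wang}.
Luo, Yu, and Zhou~\cite{LYZ} obtained the asymptotically sharp bound $(1+o(1))\Delta^2$ for bipartite graphs.
The bound $F(\Delta)$ is known for graphs in which all edges pairwise conflict~\cite{CGTT}.
Recently, Lu, Qiao, Ying, and Song~\cite{LQYS} proved it for every set of pairwise conflicting edges.

\subsection{Edge-transitive graphs}

A graph is {\em edge-transitive} if its automorphism group acts transitively on its edges.
It is {\em $2K_2$-free} if every two of its edges conflict.
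Our main result is the following.

\begin{theorem}
\label{thm:main}
There are $\eta>0$ and $\Delta_0$ such that every connected edge-transitive graph $G$ of maximum degree $\Delta\ge\Delta_0$ is $2K_2$-free or satisfies
$$
\chils{G}\le\Big(\frac54-\eta\Big)\Delta^2\,.
$$
\end{theorem}

Together with the theorem of Chung, Gy\'arf\'as, Tuza, and Trotter (Theorem~\ref{thm:cgtt} below), this settles Conjecture~\ref{conj:EN} and its list version for these graphs.

\begin{corollary}
\label{cor:main}
For every edge-transitive graph $G$ of sufficiently large maximum degree $\Delta$, it holds that
$$
\chis{G}\le\chils{G}\le F(\Delta)\,.
$$
If $G$ is connected, then $\chils{G}=\frac54\Delta^2$ if and only if $G$ is the balanced blow-up of $C_5$.
\end{corollary}

We do not prove Conjecture~\ref{conj:EN} in general, and we do not improve the general coefficient $1.3332$.

\subsection{A random process on induced matchings}

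Let $G$ have maximum degree $\Delta$, let $\Lambda\ge1$, and put $\lambda=\Lambda/\Delta^2$.
The {\em $\Lambda$-process} $(I_t)_{t\ge0}$ starts with $I_0=\emptyset$.
Every edge that is not in $I_t$ and conflicts with no edge of $I_t$ joins it at rate $\lambda$.
Every edge of $I_t$ leaves it at rate $1$.
This is the Glauber dynamics of the hard-core model on induced matchings.

We first show that the process becomes dense in a time that does not depend on the graph.
For an edge $f=uv$, let $\Gamma(f)=N(u)\cup N(v)$.
In the balanced blow-up of $C_5$, this set spans $\frac34\Delta^2$ edges.

\begin{theorem}
\label{thm:density}
For every $\gamma>0$ there are $\eta>0$, $\Lambda$, $T_0$, and $\Delta_0$ with the following property.
Let $G$ be a graph of maximum degree $\Delta\ge\Delta_0$ in which every set $\Gamma(f)$ spans at most $(\frac34-\gamma)\Delta^2$ edges.
Then, for some $T\in(0,T_0]$, the $\Lambda$-process satisfies
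$$
\E|I_T|\ge\frac{|E(G)|}{(\frac54-\eta)\Delta^2}\,.
$$
\end{theorem}

We then show that the marginals of the process at any bounded time can be realized by a list coloring.
No mixing or correlation decay is assumed.

\begin{theorem}
\label{thm:round}
For all $\Lambda\ge1$ and $T_0,\eps>0$ there is $\Delta_0$ with the following property.
Let $G$ be a graph of maximum degree $\Delta\ge\Delta_0$, let $T\in(0,T_0]$, and let $(I_t)$ be the $\Lambda$-process.
If every edge $e$ has a list $L(e)$ with
$$
|L(e)|\ge\frac{1+\eps}{\PP(e\in I_T)}\,,
$$
then $G$ has a strong edge-coloring from these lists.
\end{theorem}

Several of the ideas we use have earlier sources.
The count in Section~\ref{sec:density} is modeled on the proof of the fractional version of Reed's conjecture~\cite[Chapter~21]{MR02} and on the occupancy method~\cite{DJPR}.
The use of entropy dissipation goes back to Holley~\cite{Hol}.
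Counting from a vertex of extremal degree, as in Lemma~\ref{lem:paths}, is a standard step for strong cliques; see, e.g.,~\cite{FP}.
Kahn~\cite{Kahn} combined hard-core distributions with the semi-random method for list edge-colorings, and~\cite{LYZ,Wang} round other random constructions of induced matchings.

Section~\ref{sec:prel} collects notation and known results.
Section~\ref{sec:paths} bounds the number of induced paths in graphs that are nearly $2K_2$-free.
Theorems~\ref{thm:density}, \ref{thm:round}, and~\ref{thm:main} are proved in Sections~\ref{sec:density}, \ref{sec:round}, and~\ref{sec:main}, respectively.
Open questions are in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple, and $e(H)=|E(H)|$.
The {\em conflict graph} of $G$ has vertex set $E(G)$, with conflicting edges adjacent.
We write $N_2(e)$ for the set of edges that conflict with $e$, and $N_2[e]=N_2(e)\cup\{e\}$.
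The set $N_2[e]$ consists of the edges meeting $\Gamma(e)$, so
\begin{equation}
\label{eq:deg}
|N_2[e]|\le 2\Delta^2-e\big(G[\Gamma(e)]\big)\,.
\end{equation}

For edges $e$ and $f$, let $\ell(e,f)$ be the number of pairs $(a,b)\in e\times f$ with $ab\in E(G)$.
Then $\ell(e,f)\ge1$ if and only if $f\in N_2[e]$, and $\sum_f\ell(e,f)\le2\Delta^2$.
Let $P(H)$ be the number of induced paths $(v,u,x,y)$ in $H$, counted as sequences.
Equivalently, $P(H)$ is the number of ordered pairs of edges of $H$ with $\ell(e,f)=1$.

A {\em blow-up} of $C_5$ replaces its vertices by nonempty independent sets, called {\em parts}, and its edges by complete bipartite graphs.

\begin{theorem}[Chung, Gy\'arf\'as, Tuza, and Trotter~\cite{CGTT}]
\label{thm:cgtt}
Let $H$ be a connected $2K_2$-free graph of maximum degree $\Delta\ge2$.
Then $e(H)\le F(\Delta)$, and for even $\Delta$ equality holds only for the balanced blow-up of $C_5$.
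If $H$ is triangle-free, then it is bipartite or a blow-up of $C_5$.
\end{theorem}

\begin{theorem}[Bonamy, Perrett, and Postle~\cite{BPP22}]
\label{thm:sparse}
For every $\theta>0$ there is $\zeta>0$ such that the following holds for large $d$.
If a graph has maximum degree $d$ and every neighborhood spans at most $(1-\theta)\binom d2$ edges, then its list chromatic number is at most $(1-\zeta)d$.
\end{theorem}

\begin{theorem}[Erd\H{o}s, Rubin, and Taylor~\cite{ERT}]
\label{thm:ert}
The complete $k$-partite graph with all parts of size $2$ is $k$-choosable.
\end{theorem}

We also use two standard probabilistic tools (see~\cite{MR02}).
{\em McDiarmid's inequality} states that if $Y$ is a function of independent variables and changing the $i$-th variable changes $Y$ by at most $c_i$, then
$\PP(|Y-\E Y|\ge t)\le2\exp(-2t^2/\sum c_i^2)$.
The {\em Local Lemma} states that finitely many events of probability at most $p$, each mutually independent of all but $d$ others, can be avoided simultaneously if $4p(d+1)\le1$.

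\section{Induced paths in nearly $2K_2$-free graphs}
\label{sec:paths}

The constant $\frac54$ comes from the following inequality, which is tight for the balanced blow-up of $C_5$.

\begin{lemma}
\label{lem:paths}
For every $2K_2$-free graph $H$ of maximum degree at most $D$, it holds that
$$
P(H)\le\tfrac12D^2e(H)\,.
$$
\end{lemma}

\begin{proof}
Give an induced path $(v,u,x,y)$ the weight $(D-p+q)^{-2}$, where $p=|N(v)\setminus N(y)|$ and $q=|N(y)\setminus N(v)|$.
Reversing the path exchanges $p$ and $q$, so the mean weight of a path and its reverse is at least $D^{-2}$.
It thus suffices to show that, for fixed adjacent $v$ and $u$, the paths starting with $(v,u)$ have total weight at most $\frac14$.

Let $Y$ be the set of last vertices of these paths, and assume that $Y\neq\emptyset$.
Let $X=N(u)\setminus(N(v)\cup\{v\})$.
The paths correspond to the edges between $X$ and $Y$.
For $y\in Y$, write $p_y$, $q_y$, and $\psi_y$ for the values of $p$, $q$, and the weight.
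Since $H$ is $2K_2$-free, the set $Y$ is independent and $N(y)\setminus N(v)\subseteq X$.
Hence $y$ has exactly $q_y$ neighbors in $X$.

Put $\omega(x)=\sum_{y\in N(x)\cap Y}\psi_y$, and choose $x_1\in X$ maximizing $\omega$.
Let $Y_1=N(x_1)\cap Y$, $r=|Y_1|$, and $s=|N(x_1)\cap X|$.
Suppose that $x\in X$ has a neighbor $y\in Y\setminus Y_1$ and that $x$ is not adjacent to $x_1$.
For every $y_1\in Y_1$, the edges $xy$ and $x_1y_1$ conflict, so $x$ is adjacent to $y_1$.
Then $\omega(x)>\omega(x_1)$, a contradiction.
Thus every edge between $X$ and $Y\setminus Y_1$ meets $N(x_1)\cap X$, and the total weight is at most
$$
\sum_{y\in Y_1}\psi_yq_y+s\,\omega(x_1)=\sum_{y\in Y_1}\psi_y(q_y+s)\,.
$$

Let $y\in Y_1$ and $a\in N(v)\setminus N(y)$.
The edges $va$ and $x_1y$ conflict, so $a$ is adjacent to $x_1$.
As $N(v)$ is disjoint from $X\cup Y$, we get $r+s+p_y\le D$.
Consequently,
$$
D-p_y+q_y\ge r+(q_y+s)\ge2\sqrt{r(q_y+s)}\,.
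$$
So each of the $r$ terms of the last sum is at most $1/(4r)$.
\end{proof}

For triangle-free graphs we need a stability version.

\begin{lemma}
\label{lem:stable}
For every $\gamma>0$ there is $\eta_0>0$ with the following property.
If $H$ is a connected, triangle-free, $2K_2$-free graph of maximum degree at most $D$, then $P(H)\le(\frac12-\eta_0)D^2e(H)$, unless $H$ is a blow-up of $C_5$ whose parts all have size at least $(\frac12-\gamma)D$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is bipartite.
The neighborhoods of the vertices on either side are nested, and so both sides have size at most $D$.
An induced path $(v,u,x,y)$ is determined by two vertices $u,y$ on the same side with $N(y)\subsetneq N(u)$, a vertex $x\in N(y)$, and a vertex $v\in N(u)\setminus N(y)$.
Since $t(1-t)\le(1+t)/5$ for all $t$, the number of choices of $x$ and $v$ is
$$
d(y)\big(d(u)-d(y)\big)\le\tfrac15D\big(d(u)+d(y)\big)\,.
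$$
Summing over the unordered pairs on both sides gives $P(H)\le\frac25D^2e(H)$.

Otherwise, by Theorem~\ref{thm:cgtt}, $H$ is a blow-up of $C_5$.
Let its parts have sizes $n_iD$ for $i\in\mathbb Z_5$, so that $n_i+n_{i+2}\le1$.
Put $e_i=n_in_{i+1}$, $m=\sum e_i$, and $g_i=\sqrt{e_ie_{i+2}}\le\frac14$.
Then $e(H)=mD^2$ and $P(H)=2D^4\sum g_i^2$.
If $m\le\frac14$, then $2\sum g_i^2\le m^2\le m/4$.
In general,
$$
\frac m2-2\sum_i g_i^2=\sum_i\Big(\frac{(\sqrt{e_i}-\sqrt{e_{i+2}})^2}4+\frac{g_i(1-4g_i)}2\Big)\,.
$$
For $m\ge\frac14$, the right-hand side vanishes only if all $e_i=\frac14$, that is, if all $n_i=\frac12$.
By compactness, it is bounded away from zero when $m\ge\frac14$ and $\min n_i\le\frac12-\gamma$.
\end{proof}

We now allow a few pairs of edges that do not conflict.
A {\em bad triple} of $H$ is a sequence $(e,f,e')$ of three edges of $H$ such that $f$ conflicts with $e$ and $e'$, while $e$ and $e'$ do not conflict.
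It is {\em degenerate} if $f$ shares a vertex with $e$ or $e'$; in that case it has five vertices, and otherwise it has six.
A graph without bad triples has only $2K_2$-free components.

For an induced subgraph $H$ of $G$, let $b(H)$ be the number of bad triples of $H$, where each degenerate one is counted $\Delta$ times.
Also let
$$
\Xi(H)=\sum_{e\in E(H)}\ \sum_{f\in E(H)\cap N_2[e]}\big(2-\ell(e,f)\big)\,.
$$

\begin{proposition}
\label{prop:robust}
For every $\gamma>0$ there are $\eta_1\in(0,\frac12)$, $K$, and $\Delta_0$ with the following property.
If $G$ is as in Theorem~\ref{thm:density}, then every induced subgraph $H$ of $G$ satisfies
$$
\Xi(H)\le\Big(\frac12-\eta_1\Big)\Delta^2e(H)+\frac{K\,b(H)}{\Delta^2}\,.
$$
\end{proposition}

\begin{proof}
Let $0<\eps\le\frac1{10}$, and let $D$ be large in terms of $\eps$ and $\gamma$.
Put $D'=(1+\eps)D$, and keep every vertex of $G$ independently with probability $\rho=D/\Delta$.
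Let $H_1$ be the subgraph of $H$ induced by the kept vertices with at most $D'$ kept neighbors.
Obtain $H_2$ from $H_1$ by deleting all vertices of its bad triples.
Obtain $H_3$ from $H_2$ by deleting all vertices of its triangles.

By Chebyshev's inequality, each induced path on four vertices of $H$ lies in $H_1$ with probability at least $(1-\eps)\rho^4$.
Each vertex of $H_1$ lies on at most $4D'^3$ such paths of $H_1$.
The expected number of bad triples of $H_1$ is at most $\rho^6b(H)$, because $\rho^5\le\rho^6\Delta$.
Denoting the number of triangles of $H$ by $t(H)$, we get
\begin{align}
\E P(H_2)&\ge(1-\eps)\rho^4P(H)-24D'^3\rho^6b(H)\,,\label{eq:H2}\\
\E P(H_3)&\ge\E P(H_2)-12D'^3\rho^3t(H)\,.\label{eq:H3}
\end{align}

\begin{claim}
\label{cl:weak}
For every $\eps\in(0,\frac1{10}]$ there is $K_\eps$ such that
$P(H)\le(\frac12+2\eps)\Delta^2e(H)+K_\eps b(H)/\Delta^2$.
\end{claim}

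\begin{proofclaim}
Lemma~\ref{lem:paths}, applied to the components of $H_2$, gives $\E P(H_2)\le\frac12D'^2\rho^2e(H)$.
Combine this with~\eqref{eq:H2} and divide by $(1-\eps)\rho^4$.
\end{proofclaim}

Let $\eta_0\le\frac12$ be given by Lemma~\ref{lem:stable} for $\gamma/6$.

\begin{claim}
\label{cl:few}
There is $K_1=K_1(\gamma)\ge1$ such that
$$
P(H)\le\Big(\frac12-\frac{\eta_0}2\Big)\Delta^2e(H)+\frac{K_1b(H)}{\Delta^2}+K_1\Delta\,t(H)\,.
$$
\end{claim}

\begin{proofclaim}
Call an edge of $H_3$ {\em exceptional} if its component is a blow-up of $C_5$ with all parts of size at least $(\frac12-\frac\gamma6)D'$.
Fix an edge $f=uv$ of $H$ and condition on $u$ and $v$ being kept.
Let $Z$ be the number of edges spanned by the kept vertices of $\Gamma(f)\setminus\{u,v\}$.
Then $\E Z\le(\frac34-\gamma)D^2$ and $\operatorname{Var}Z=O(D^3)$.
If $f$ is exceptional, then
$$
Z\ge3\big(\tfrac12-\tfrac\gamma6\big)^2D'^2-2D'\ge\big(\tfrac34-\tfrac\gamma2\big)D^2-2D'\,.
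$$
For large $D$, this has probability at most $\eps$.
Lemmas~\ref{lem:paths} and~\ref{lem:stable} therefore give
$$
\E P(H_3)\le\big(\tfrac12-\eta_0+\eps\big)D'^2\rho^2e(H)\,.
$$
The claim follows from~\eqref{eq:H2} and~\eqref{eq:H3} when $\eps$ is small in terms of $\eta_0$.
\end{proofclaim}

Put $\sigma=\eta_0/(4K_1)$.
If $t(H)\le\sigma\Delta e(H)$, then the proposition follows from Claim~\ref{cl:few}, since $\Xi(H)\le P(H)$.

So assume that $t(H)>\sigma\Delta e(H)$, and let $t_g$ be the number of triangles of $H$ containing the edge $g$.
If $u,w$ are adjacent and $v,z$ are distinct common neighbors of them, then $\ell(uv,wz)\ge3$.
Each ordered pair of edges arises in this way at most four times.
The mean of $t_g$ exceeds $3\sigma\Delta$.
Hence, by convexity and for large $\Delta$, the number of ordered pairs with $\ell\ge3$ is at least
$$
\frac12\sum_gt_g(t_g-1)\ge4\sigma^2\Delta^2e(H)\,.
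$$
Thus $\Xi(H)\le P(H)-4\sigma^2\Delta^2e(H)$, and Claim~\ref{cl:weak} with $\eps=\sigma^2$ completes the proof.
\end{proof}

\section{Lower bound on the density of the process}
\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\eta_1$ and $K$ be given by Proposition~\ref{prop:robust}.
Let $\Lambda$ be large in terms of them, and put $T_0=2\Lambda^4$ and $m=e(G)$.

For an induced matching $J$, let $H_J$ be the subgraph induced by the vertices that have no neighbor in $V(J)$.
Its edges are exactly those that can be added to $J$.
We first find a time at which the process is almost in equilibrium.

\begin{claim}
\label{cl:balance}
There is $T\in(0,T_0]$ such that $I=I_T$ satisfies
\begin{equation}
\label{eq:balance}
\Big|\,\E\sum_{e\in I}g(I-e,e)-\lambda\,\E\sum_{e\in E(H_I)}g(I,e)\,\Big|\le\frac{B\lambda m}{\Lambda^2}
\end{equation}
for every function $g$ with $|g|\le B$.
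\end{claim}

\begin{proofclaim}
The process is reversible with respect to the distribution $\pi$ with $\pi(J)$ proportional to $\lambda^{|J|}$.
Let $\mu_t$ be the distribution of $I_t$, and let $\mathcal H(t)=\sum_J\mu_t(J)\log(\mu_t(J)/\pi(J))\ge0$.
We have $\mathcal H(0)\le m\log(1+\lambda)\le\lambda m$.
For a pair $(J,e)$ with $e\in E(H_J)$, put $\alpha=\lambda\mu_t(J)$ and $\beta=\mu_t(J+e)$.
Differentiating gives, for $t>0$,
$$
-\mathcal H'(t)=\sum_{(J,e)}(\alpha-\beta)\log\frac\alpha\beta\ge\sum_{(J,e)}\frac{(\alpha-\beta)^2}{\alpha+\beta}\,.
$$
Choose $T\in(0,T_0]$ with $-\mathcal H'(T)\le\lambda m/T_0$.
Every edge lies in $I_T$ with probability at most $\lambda$, so $\sum(\alpha+\beta)\le2\lambda m$.
By the Cauchy--Schwarz inequality, $\sum|\alpha-\beta|\le\lambda m/\Lambda^2$ at time $T$, which implies~\eqref{eq:balance}.
\end{proofclaim}

Put $y=\Delta^2\E|I|/m$.
We may assume that $y\le1$, since otherwise we are done.
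Taking $g=1$ in~\eqref{eq:balance} gives
\begin{equation}
\label{eq:free}
\Lambda\,\E e(H_I)\le\Big(y+\frac1\Lambda\Big)m\,.
\end{equation}

\begin{claim}
\label{cl:triples}
It holds that $\lambda^2\,\E b(H_I)\le24m$.
\end{claim}

\begin{proofclaim}
Let $g(J,e)\le4\Delta^4$ be the number of bad triples of $H_J$ starting with $e$.
Let $g'(J,e')\le2\Delta^2$ be the number of edges $f\in N_2(e')$ with $|N_2[f]\cap J|=1$.
For $e\in I$, the bad triples $(e,f,e')$ of $H_{I-e}$ are those with $e'\in E(H_I)$, $f\in N_2(e')$, and $N_2[f]\cap I=\{e\}$.
Therefore
$$
\sum_{e\in I}g(I-e,e)=\sum_{e'\in E(H_I)}g'(I,e')\,.
$$
Moreover, $\sum_{e'\in I}g'(I-e',e')$ is twice the number of edges $f$ with $|N_2[f]\cap I|=2$, so it is at most $2m$.
Apply~\eqref{eq:balance} to $g$ and to $g'$.
It follows that $\lambda^2$ times the expected number of bad triples of $H_I$ is at most $2m+2m/\Lambda+4m\le8m$.

Now repeat the argument, counting only the triples in which $f$ shares a vertex with $e'$.
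Then $g\le4\Delta^3$, $g'\le2\Delta$, and
$\E\sum_{e'\in I}g'(I-e',e')\le2\Delta\E|I|\le2m/\Delta$.
So the resulting bound is $8m/\Delta$.
By symmetry, the same bound holds when $f$ shares a vertex with $e$.
\end{proofclaim}

For an edge $f$, let $c(f)=\sum_{e\in I}\ell(e,f)$, so that $\sum_fc(f)\le2\Delta^2|I|$.
We have $2-c(f)=2$ if $N_2[f]\cap I$ is empty, $2-c(f)=2-\ell(e,f)$ if this set is $\{e\}$, and $2-c(f)\le0$ otherwise.
Hence
$$
2m-2\Delta^2|I|\le2e(H_I)+\sum_{e\in I}g(I-e,e)\,,
\quad\text{where}\quad
g(J,e)=\sum_{f\in E(H_J)\cap N_2[e]}\big(2-\ell(e,f)\big)\,.
$$
Here $|g|\le4\Delta^2$.
Taking expectations and using~\eqref{eq:balance} and~\eqref{eq:free}, we obtain
$$
2m-2ym\le\lambda\,\E\,\Xi(H_I)+\frac{8m}\Lambda\,.
$$
By Proposition~\ref{prop:robust}, inequality~\eqref{eq:free}, and Claim~\ref{cl:triples},
$$
\lambda\,\E\,\Xi(H_I)\le\Big(\frac12-\eta_1\Big)ym+\frac{(1+24K)m}\Lambda\,.
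$$
Therefore $2\le(\frac52-\eta_1)y+(9+24K)/\Lambda$.
For large $\Lambda$, this gives $y\ge1/(\frac54-\frac{\eta_1}4)$.
\end{proof}

\section{From the process to a list coloring}
\label{sec:round}

We run one copy of the process for each color.
An edge that joins a copy and stays until time $T$ receives that color.
All other edges take part only by blocking their neighbors for a while.
The copies are coupled so that almost every edge receives exactly one color.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Put $\varphi_*=e^{-2\Lambda T_0}$.
We choose a small $\theta>0$, then a large integer $R$, and then a large $\Delta_0$, all depending only on $\Lambda$, $T_0$, and $\eps$.
Constants in the $O$- and $\Omega$-notation may depend on $\Lambda$, $T_0$, $\theta$, and $R$.
Let $h=T/R$, and divide $[0,T]$ into $R$ {\em rounds} of length $h$.

\medskip\noindent
{\bf Step 1: A discrete process.}
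Construct $(I_t)$ from independent Poisson processes of rate $\lambda$ on the edges, where every point has an independent exponential lifetime of mean $1$.
A point on $e$ is accepted if, at its birth, no accepted point on an edge of $N_2[e]$ is alive.
Let $\varphi(e,t)$ be the probability that no such point is alive at time $t$.
Then
\begin{equation}
\label{eq:marg}
\PP(e\in I_T)=\int_0^T\lambda e^{-(T-t)}\varphi(e,t)\,dt\,.
\end{equation}

A {\em proposal} is a triple $(g,i,d)$ consisting of an edge, a round, and an expiry time $d\in(0,T]\cup\{\infty\}$.
It is {\em long} if $d=\infty$, and {\em short} otherwise.
Given a set of proposals, we make the following recursive definition.
An edge $e$ is {\em open in round $i$}, where $1\le i\le R+1$, if there is no accepted proposal $(g,i',d)$ with $g\in N_2[e]$, $i'<i$, and $d>(i-1)h$.
A proposal $(g,i,d)$ is {\em accepted} if $g$ is open in round $i$.
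Note that conflicting proposals of the same round may both be accepted.

Each Poisson point gives a proposal, with $d$ equal to its time of death, or $d=\infty$ if it is alive at time $T$.
Let $\varphi_i(e)$ be the probability that $e$ is open in round $i$ for these proposals.
Both $\varphi_i(e)$ and $\varphi(e,t)$ are at least $\varphi_*$, since with at least this probability $N_2[e]$ carries no point.
The number of long proposals of an edge in round $i$ has mean
$$
a_i=\lambda\int_{(i-1)h}^{ih}e^{-(T-t)}\,dt\,.
$$
We have $\sum_ia_i\le\lambda$ and $a_i\le(e^{T_0}/R)\sum_ja_j$.
Put $x_e=\sum_{i=1}^Ra_i\varphi_i(e)\le\lambda$.

\begin{claim}
\label{cl:disc}
If $R$ is large, then $\PP(e\in I_T)\le(1+\eps)x_e$ for every edge $e$.
\end{claim}

\begin{proofclaim}
Let $t$ lie in round $i$.
Consider sequences $(g_0,t_0),\dots,(g_s,t_s)$, $s\ge1$, in which $(g_0,t_0)=(e,t)$, the other terms are Poisson points, $g_l\in N_2[g_{l-1}]$, and $t_l<t_{l-1}$.
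Call such a sequence {\em close} if its last point is born or dies in $[t_{s-1}-h,t_{s-1}]$.
Suppose that no sequence is close.
By induction on time, the two acceptance rules agree on all points of these sequences, and $e$ is open in round $i$ if and only if it is not blocked at time $t$.

The expected number of close sequences is at most
$$
\sum_{s\ge1}\frac{(2\Lambda T)^{s-1}}{(s-1)!}\cdot4\Lambda h\le\frac{4\Lambda h}{\varphi_*}\,.
$$
Thus $\varphi(e,t)\le(1+4\Lambda h/\varphi_*^2)\varphi_i(e)$, and the claim follows from~\eqref{eq:marg}.
\end{proofclaim}

By Claim~\ref{cl:disc}, we may shorten every list $L(e)$ to size
$k_e=\lfloor(1-\theta)/x_e\rfloor\ge\Delta^2/(2\Lambda)$.
Define
$$
\pi_i(e)=\frac{a_i\varphi_i(e)}{x_e}\le\frac{e^{T_0}}{\varphi_*R}\,,\qquad
p_i(e)=\frac{x_e}{\varphi_i(e)}\le\frac\lambda{\varphi_*}\,.
$$
Then $\sum_i\pi_i(e)=1$ and $\pi_i(e)p_i(e)=a_i$.

A {\em schedule} is a map $\iota\colon E(G)\to\{1,\dots,R\}$, and we write $E_i=\iota^{-1}(i)$.
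The {\em $\iota$-law} generates proposals as follows.
Short proposals come from the Poisson points, as before.
Independently, every edge $g$ makes one long proposal in round $\iota(g)$ with probability $p_{\iota(g)}(g)$, and it makes no other long proposal.

\medskip\noindent
{\bf Step 2: Influences.}
Let $\mathcal D$ contain every pair (edge, round) independently with probability $q=\lambda/\varphi_*+\lambda T_0$.
The set of pairs that carry a proposal is stochastically dominated by $\mathcal D$.
This holds under the Poisson law, under every $\iota$-law, and also when different edges follow different ones of these laws.

A {\em chain} from $e$ is a sequence $e=g_0,g_1,\dots,g_s$, $s\ge0$, with $g_l\in N_2[g_{l-1}]$, together with rounds $i_1>\dots>i_s$.
Let $w_e(g)$ be the probability that some chain from $e$ has $g\in N_2[g_s]$ and $(g_l,i_l)\in\mathcal D$ for all $l\ge1$.
Counting chains gives
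\begin{equation}
\label{eq:infl}
\sum_gw_e(g)^2\le\sum_gw_e(g)\le2\Delta^2(1+2\Delta^2q)^R=O(\Delta^2)\,.
\end{equation}

\begin{claim}
\label{cl:chain}
Suppose that we change only proposals of the edge $g$, and only in rounds $i$ and later, and that this changes whether $e$ is open in some round.
Then there is a chain from $e$ with $g\in N_2[g_s]$ in which every $(g_l,i_l)$, $l\ge1$, carries a proposal, $g_l\ne g$, and $i_l>i$.
\end{claim}

\begin{proofclaim}
Suppose that the status of $g_l$ changes in some round and that $g\notin N_2[g_l]$.
Then the acceptance of an earlier proposal of an edge $g_{l+1}\in N_2[g_l]$ changes.
So the status of $g_{l+1}$ changes in the round of that proposal, which must be later than $i$.
Repeat this until $g\in N_2[g_s]$.
\end{proofclaim}

\noindent
{\bf Step 3: The schedule.}
Given $\iota$ and a set $\mathcal P$ of proposals for the first $i$ rounds, generate the remaining rounds by the $\iota$-law.
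Let $\Phi^i_{e,j}(\mathcal P)$ be the probability that $e$ is then open in round $j$.
Put $\xi=\theta\varphi_*/(R+1)$.

\begin{claim}
\label{cl:sched}
There is a schedule such that, for all $e$, $i$, and $j$,
$$
|\Phi^0_{e,j}(\emptyset)-\varphi_j(e)|\le\xi
\qquad\text{and}\qquad
|N_2[e]\cap E_i|\le\frac{3e^{T_0}}{\varphi_*R}\,\Delta^2\,.
$$
\end{claim}

\begin{proofclaim}
Choose the values $\iota(g)$ independently, with $\PP(\iota(g)=i)=\pi_i(g)$.
After averaging over $\iota$, every edge makes at most one long proposal, and it does so in round $i$ with probability $a_i$.
For one edge, this law is within total variation distance $\lambda^2$ of the Poisson law.
Replace one law by the other, one edge at a time.
By Claim~\ref{cl:chain} and~\eqref{eq:infl},
$$
|\E\,\Phi^0_{e,j}(\emptyset)-\varphi_j(e)|\le\lambda^2\sum_gw_e(g)=O(\Delta^{-2})\,.
$$
In the same way, changing $\iota(g)$ changes $\Phi^0_{e,j}(\emptyset)$ by at most $(2\lambda/\varphi_*)w_e(g)$.
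The squares of these bounds sum to $O(\Delta^{-2})$.
By McDiarmid's inequality, the first condition fails with probability $e^{-\Omega(\Delta^2)}$, and so does the second.

Each condition depends only on the edges at distance at most $R+2$ from $e$ in the conflict graph.
Every bad event is therefore independent of all but $\Delta^{O(1)}$ others, and the Local Lemma applies.
\end{proofclaim}

\noindent
{\bf Step 4: The coloring.}
Fix such a schedule and a linear order of the edges.
For every color $c$ we build a set $\mathcal P_c$ of proposals, round by round.
After round $i$, for $0\le i\le R$, we maintain
\begin{equation}
\label{eq:inv}
\Big|\sum_{c\in L(e)}\Phi^i_{e,j}(\mathcal P_c)-k_e\varphi_j(e)\Big|\le(i+1)\xi k_e
\qquad\text{for all $e$ and all $j\le R+1$.}
\end{equation}
For $i=0$ this holds by Claim~\ref{cl:sched}.

Suppose that $i-1$ rounds have been completed.
Let $A_i(g)$ be the set of colors $c\in L(g)$ for which $g$ is open in round $i$ with respect to $\mathcal P_c$.
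By~\eqref{eq:inv}, the size of $A_i(g)$ lies between $(1-\theta)k_g\varphi_i(g)$ and $(1+\theta)k_g\varphi_i(g)$.
Hence
$$
1-3\theta\le|A_i(g)|\,p_i(g)\le1\,.
$$
In round $i$ we make the following independent choices.
\begin{itemize}
\item Every $g\in E_i$ {\em selects} at most one color of $A_i(g)$, each with probability $p_i(g)$, and makes a long proposal in the selected color.
\item For every color $c\notin A_i(g)$, the edge $g\in E_i$ makes a long proposal in $c$ with probability $p_i(g)$.
\item The short proposals of round $i$ are generated separately for every color.
\end{itemize}
An edge $g\in E_i$ is colored with its selected color, unless an earlier edge of $N_2(g)\cap E_i$ has selected the same color.
A selection is an accepted long proposal, so it prevents every conflicting edge from selecting that color in a later round.
Thus we obtain a partial strong edge-coloring from the lists.

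For each single color, the new proposals follow the $\iota$-law.
So the expectation of $\sum_{c\in L(e)}\Phi^i_{e,j}(\mathcal P_c)$ equals the corresponding sum before the round.
Changing the selection of $g$ affects at most two colors, and by Claim~\ref{cl:chain} it changes the sum by at most $2w_e(g)$.
Changing all other choices for one color $c\in L(e)$ changes the sum by at most $1$.
By~\eqref{eq:infl}, the squares of these bounds sum to $O(\Delta^2)+k_e$.
By McDiarmid's inequality, the sum deviates from its expectation by more than $\xi k_e$ with probability $e^{-\Omega(\Delta^2)}$.

Next, expose the selections in the fixed order.
Whatever the earlier selections are, an edge $g\in E_i$ stays uncolored with probability at most
$$
3\theta+p_i(g)\,|N_2[g]\cap E_i|\le\beta:=3\theta+\frac{3\Lambda e^{T_0}}{\varphi_*^2R}\,.
$$
So the number of uncolored edges in $N_2[e]\cap E_i$ is dominated by a binomial variable.
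It exceeds $\beta|N_2[e]\cap E_i|+\theta\Delta^2/R$ with probability $e^{-\Omega(\Delta^2)}$.
As in Claim~\ref{cl:sched}, all these events depend only on choices made at edges within distance $R+2$.
By the Local Lemma, we can fix an outcome of round $i$ that avoids them all, and then~\eqref{eq:inv} is maintained.

After round $R$, every set $N_2[e]$ contains at most $(2\beta+\theta)\Delta^2$ uncolored edges.
On the other hand, by~\eqref{eq:inv}, the edge $e$ is open in round $R+1$ for at least
$(1-\theta)\varphi_*k_e\ge\varphi_*\Delta^2/(4\Lambda)$
colors of its list.
None of these colors appears on an edge that conflicts with $e$.
For small $\theta$ and large $R$ we have $2\beta+\theta<\varphi_*/(4\Lambda)$, and so the coloring can be completed greedily.
\end{proof}

\section{Upper bound for edge-transitive graphs}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta\le\frac1{100}$ be given by Theorem~\ref{thm:sparse} for $\theta=10^{-4}$, and put $\gamma=\zeta/2$.
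Suppose that $G$ is not $2K_2$-free, and let $m=e(G)$.
By edge-transitivity, all sets $N_2[e]$ have the same size $n$, and they induce isomorphic subgraphs of the conflict graph.
We may assume that $n>\Delta^2$, since otherwise a greedy coloring suffices.
We consider three cases.

\medskip\noindent
{\bf Case 1.}\quad{\em Suppose that $n>(\frac54+\gamma)\Delta^2$.}

By~\eqref{eq:deg}, Theorem~\ref{thm:density} applies to $G$.
All edges lie in $I_T$ with the same probability, which is therefore at least $1/((\frac54-\eta')\Delta^2)$ for an absolute constant $\eta'>0$.
Theorem~\ref{thm:round} with $\eps=\eta'/4$ gives $\chils{G}\le(\frac54-\frac{\eta'}2)\Delta^2$ for large $\Delta$.

\medskip\noindent
{\bf Case 2.}\quad{\em Suppose that $n\le(\frac54+\gamma)\Delta^2$ and that $N_2(e)$ contains at most $(1-\theta)\binom{n-1}2$ conflicting pairs.}

By Theorem~\ref{thm:sparse}, we have $\chils{G}\le(1-\zeta)n\le(\frac54-\frac\zeta2)\Delta^2$.

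\medskip\noindent
{\bf Case 3.}\quad{\em Suppose that $n\le(\frac54+\gamma)\Delta^2$ and that $N_2(e)$ contains more than $(1-\theta)\binom{n-1}2$ conflicting pairs.}

Put $\partial(e,f)=|N_2[e]\setminus N_2[f]|$.
This function is symmetric and satisfies the triangle inequality.
We have $\sum_{g\in N_2[e]}\partial(e,g)\le\theta n^2$.
Hence all but at most $n/100$ edges $g\in N_2[e]$ satisfy $\partial(e,g)\le n/100$.
It follows that
\begin{equation}
\label{eq:cluster}
|N_2[e]\cap N_2[f]|>\frac n{50}\quad\text{implies}\quad\partial(e,f)\le\frac n{50}\,.
\end{equation}

Every edge of $G$ has ends of degrees $\Delta$ and $\delta$, where $\delta$ is the minimum degree.
Thus $n\le2\Delta\delta$.
If $e$ and $f$ share a vertex $x$, then $N_2[e]\cap N_2[f]$ contains all edges meeting $N(x)$.
There are at least $\Delta\delta/2\ge n/4$ of them, and so $\partial(e,f)\le n/50$.
By~\eqref{eq:cluster} and the triangle inequality, the relation $\partial\le n/50$ is transitive.
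Since $G$ is connected, it holds for all pairs of edges.
Consequently, for any edge $e$,
$$
\frac{49}{50}\,nm\le\sum_f|N_2[e]\cap N_2[f]|=n^2\,,
$$
and so $m\le\frac{50}{49}n<\frac43\Delta^2$.

The complement of the conflict graph is regular of some degree $r\ge1$.
By Vizing's theorem, it has a matching of size at least $mr/(2r+2)\ge m/4$.
So the conflict graph is a subgraph of a complete multipartite graph with at most $3m/4$ parts, each of size $2$.
Theorem~\ref{thm:ert} gives $\chils{G}\le3m/4<\Delta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The nontrivial components of $G$ are isomorphic and edge-transitive, so we may assume that $G$ is connected.
If $G$ is $2K_2$-free, then $\chils{G}=e(G)$, and Theorem~\ref{thm:cgtt} applies.
Otherwise, Theorem~\ref{thm:main} gives $\chils{G}\le(\frac54-\eta)\Delta^2<F(\Delta)$ for large $\Delta$.
\end{proof}

\section{Conclusion}
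\label{sec:conc}

Theorem~\ref{thm:density} controls the average of the probabilities $\PP(e\in I_T)$, whereas Theorem~\ref{thm:round} needs a lower bound on each of them.
Edge-transitivity closes this gap.
In a general graph, it is natural to give different rates to different edges.
But once some edges have a very small rate, the edges that compete for a color no longer form an induced subgraph, and Lemma~\ref{lem:paths} does not apply to them.
We were not able to overcome this difficulty, which already arises in the following case.

\begin{question}
Does every vertex-transitive graph $G$ of degree $\Delta$ satisfy $\chils{G}\le(\frac54+o(1))\Delta^2$?
\end{question}

We made no attempt to optimize $\eta$ in Theorem~\ref{thm:main}.
The balanced blow-ups of $C_8$ are edge-transitive, are not $2K_2$-free, and need $\Delta^2$ colors.
Hence $\eta\le\frac14$.

\begin{question}
Does every connected edge-transitive graph $G$ that is not $2K_2$-free satisfy $\chils{G}\le(1+o(1))\Delta(G)^2$?
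\end{question}

\begin{thebibliography}{99}

\bibitem{And92}
L.~D. Andersen.
The strong chromatic index of a cubic graph is at most 10.
{\em Discrete Math.}, 108:231--252, 1992.

\bibitem{BPP22}
M.~Bonamy, T.~Perrett, and L.~Postle.
Colouring graphs with sparse neighbourhoods: bounds and applications.
{\em J. Combin. Theory Ser. B}, 155:278--317, 2022.

\bibitem{CGTT}
F.~R.~K. Chung, A.~Gy\'arf\'as, Z.~Tuza, and W.~T. Trotter.
The maximum number of edges in $2K_2$-free graphs of bounded degree.
{\em Discrete Math.}, 81:129--135, 1990.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
On the average size of independent sets in triangle-free graphs.
{\em Proc. Amer. Math. Soc.}, 146:111--124, 2018.

\bibitem{Erd88}
P.~Erd\H{o}s.
Problems and results in combinatorial analysis and graph theory.
{\em Ann. Discrete Math.}, 38:81--92, 1988.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
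Choosability in graphs.
{\em Congr. Numer.}, 26:125--157, 1980.

\bibitem{FP}
M.~Faron and L.~Postle.
On the clique number of the square of a line graph and its relation to maximum degree of the line graph.
{\em J. Graph Theory}, 92:261--274, 2019.

\bibitem{Hol}
R.~Holley.
Free energy in a Markovian model of a lattice spin system.
{\em Comm. Math. Phys.}, 23:87--99, 1971.

\bibitem{HQT93}
P.~Hor\'ak, H.~Qing, and W.~T. Trotter.
Induced matchings in cubic graphs.
{\em J. Graph Theory}, 17:151--160, 1993.

\bibitem{HJK}
E.~Hurley, R.~de Joannis de Verclos, and R.~J. Kang.
An improved procedure for colouring graphs of bounded local density.
In {\em Proc. SODA 2021}, pages 135--148.

\bibitem{Kahn}
J.~Kahn.
Asymptotics of the list-chromatic index for multigraphs.
{\em Random Structures Algorithms}, 17:117--156, 2000.

\bibitem{LQYS}
Z.~Lu, C.~Qiao, Q.~Ying, and H.~Song.
The proof of the Faudree--Gy\'arf\'as--Schelp--Tuza conjecture.
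arXiv:2611.38638, 2026.

\bibitem{LYZ}
R.~Luo, G.~Yu, and X.~Zhou.
The Brualdi--Quinn conjecture on strong edge-coloring holds fractionally and asymptotically.
arXiv:2611.10883, 2026.

\bibitem{LMSS}
B.~Lu\v{z}ar, E.~M\'a\v{c}ajov\'a, R.~Sot\'ak, and D.~\v{S}vecov\'a.
List strong and list normal edge-coloring of (sub)cubic graphs.
arXiv:2410.01049, 2024.

\bibitem{MR97}
M.~Molloy and B.~Reed.
A bound on the strong chromatic index of a graph.
{\em J. Combin. Theory Ser. B}, 69:103--109, 1997.

\bibitem{MR02}
M.~Molloy and B.~Reed.
{\em Graph Colouring and the Probabilistic Method}.
Springer, 2002.

\bibitem{Wang}
R.~Wang.
Strong edge coloring via random star forests.
arXiv:2612.02357, 2026.

\end{thebibliography}

\end{document}
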